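\documentclass[a4paper, 11pt]{article}

\usepackage{mathtools, amssymb, amsthm, bbm}
\usepackage[round]{natbib}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\usepackage[margin = 1.15in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\one}{\mathbbm{1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{An elementary proof of uniform convergence rates \\ under increasing concave and convex stochastic ordering}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Conditional distribution functions $F_x$ increase with $x$ in the increasing concave order if their integrals $M_x(y) = \int_{-\infty}^y F_x(t) \, dt$ decrease with $x$. Henzi estimated $M_x(y)$ by antitonic regression and obtained rates of convergence, uniform in $x$ and $y$, for discrete and continuous covariates and for power and exponential tails. This article gives a short proof of his theorem, with the same constants. The noise is bounded in expectation at a single threshold $t$, and the bound is integrated over $t$. Neither truncation nor empirical process theory is needed, and the argument yields faster rates. For a continuous covariate the error is of order $(\log(n)/n)^{1/3}$ as soon as the tail exponent exceeds three.
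\end{abstract}

\section{Introduction}
Stochastic order constraints make it possible to estimate the conditional cumulative distribution functions (CDFs) $F_x(y) = \Prob(Y \leq y \mid X = x)$ without a parametric model or a bandwidth. Under first order stochastic dominance, \citet{Elbarmi2005} treat finitely many covariate values, \citet{Moesching2020} derive uniform rates for a continuous covariate, and \citet{Bladt2026} allow for censoring. The increasing concave order is weaker, since it permits the CDFs to cross. For this order, \citet{Rojo2003} and \citet{Elbarmi2009} construct two-sample estimators, and \citet{Zhang2015} use isotonic regression of integrated empirical CDFs in a $K$-sample test. \citet{Henzi2021} proposes an estimator for general real covariates. His main result, Theorem \ref{thm:rate} below, gives uniform rates for the integrated CDFs, from which rates for the CDFs follow by convexity.

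Henzi's proof, the only one known to the author, writes the noise as an integral of centered indicators $\one\{Y_i \leq t\} - F_{X_i}(t)$ and replaces the integrand by its supremum over $t$. This step has two costs. First, the supremum must be controlled for non-identically distributed observations. This is done with an extension of the Dvoretzky--Kiefer--Wolfowitz inequality that rests on work of Bretagnolle and Hu \citep[Theorem 4.6]{Moesching2020}. Second, the range of integration must be bounded. The responses are therefore truncated, and the resulting changes in the data and in their means have to be estimated. The discrete case is then completed with a contraction property of isotonic regression, and the continuous case with the min-max formula and a result of \citet{Moesching2020} on the number of covariates in short intervals.

The proof in this article never takes the supremum over $t$. At a fixed threshold there are only finitely many averages of independent Bernoulli variables, and Jensen's inequality bounds the expectation of the largest one. The tail assumptions make the variances of these variables so small that the expectation is integrable in $t$. One argument then covers all four cases of the theorem, using only the inequalities of Jensen, Markov and Chebyshev. The error turns out to be of smaller order than the theorem claims, so no constants have to be tracked.

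The individual devices are known. Comparing a monotone regression with averages over windows is standard, and is done by \citet{Chatterjee2015}, \citet{Yang2019}, \citet{Moesching2020} and \citet{Henzi2021}. So is bounding the mean of a finite maximum through exponential moments \citep[see][Lemma 19.33]{Vaart1998}, and \citet{Yang2019} state such a bound for window averages of subgaussian noise. Integrating a variance bound over thresholds is the usual way to treat the Wasserstein distance of an empirical measure on the line \citep{Barrio1999, Bobkov2019}. The contribution here is to apply this last device to the maximum over all windows. None of these works is needed to follow the proofs.

\section{Estimation} \label{sec:estimation}
Replacing $(X, Y)$ by $(-X, -Y)$ turns the increasing convex order into the increasing concave order, so only the latter is considered. Let the covariate take values in $\mathcal{X} \subseteq \R$, and let
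\[
M_x(y) = \int_{-\infty}^y F_x(t) \, dt = \E[(y - Y)_+ \mid X = x], \quad x \in \mathcal{X}, \ y \in \R.
\]
The order constraint, assumed throughout, says that $x \mapsto M_x(y)$ is decreasing for every $y$. Monotonicity is always meant in the weak sense.

Given observations $(X_1, Y_1), \dots, (X_n, Y_n)$ and $y \in \R$, \citet{Henzi2021} defines the vector $(\tilde{M}_{X_i}(y))_{i = 1}^n$ as the minimizer $\eta \in \R^n$ of
\begin{equation} \label{eq:ls}
	\sum_{i = 1}^n [\eta_i - (y - Y_i)_+]^2 \quad \text{subject to} \quad \eta_i \geq \eta_j \ \text{ whenever } X_i \leq X_j.
\end{equation}
It is extended to a decreasing function $x \mapsto \tilde{M}_x(y)$ on $\R$, arbitrarily between the observed covariates and constantly beyond the extreme ones. Finally, $\hat{M}_x$ is the greatest convex minorant of $y \mapsto \tilde{M}_x(y)$, and the estimator $\hat{F}_x$ of $F_x$ is the right derivative of $\hat{M}_x$.

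\section{Uniform consistency} \label{sec:consistency}
The observations form a triangular array, and the dependence of the data and the estimators on $n$ is suppressed. For each $n$, the covariates $X_1, \dots, X_n$ are independent, but need not have the same distribution. Given the covariates, $Y_1, \dots, Y_n$ are independent with CDFs $F_{X_1}, \dots, F_{X_n}$. The property to be established, for suitable $c_n > 0$ and $I_n \subseteq \mathcal{X}$, is
\[
\textbf{(A)} \qquad \lim_{n \rightarrow \infty} \Prob\Big(\sup_{y \in \R, \, x \in I_n} |\tilde{M}_x(y) - M_x(y)| \geq c_n \Big) = 0.
\]
Its relevance comes from Proposition 3.1 of \citet{Henzi2021}, which is recalled next. All proofs are in the appendix.

\begin{prop} \label{prop:cdf}
	Under (A), the following bounds hold with probability tending to one, simultaneously for all $x \in I_n$.
	\begin{itemize}
		\item[(i)] Let $J \subseteq \R$, $C \geq 0$ and $\beta > 0$ be such that $|F_x(y) - F_x(z)| \leq C|y - z|^{\beta}$ for $y, z \in J$ and $x \in I_n$. Then the supremum of $|\hat{F}_x(y) - F_x(y)|$ over all $y \in J$ with $y \pm c_n^{1/(1 + \beta)} \in J$ is less than $(2 + C)c_n^{\beta/(1 + \beta)}$.
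		\item[(ii)] Let $F_x$, $x \in I_n$, be supported on $\mathbb{Z}$, and let $\hat{F}_x$ be computed from the linear interpolation of $\tilde{M}_x$ between the integers. Then $\sup_{y \in \R} |\hat{F}_x(y) - F_x(y)| < 2c_n$.
	\end{itemize}
\end{prop}

The $K$-sample case is described by (K), and the continuous case by (C1) and (C2). The sets and constants in the assumptions are the same for all $n$.

\medskip
\noindent \textbf{(K)} \ $\mathcal{X} = I = \{1, \dots, K\}$, and $\Prob(X_i = j) \geq p > 0$ for all $i$ and all $j \in I$.

\medskip
\noindent \textbf{(C1)} \ Each $X_i$ has a Lebesgue density which is at least $p > 0$ on an interval $I \subseteq \mathcal{X}$.

\medskip
\noindent \textbf{(C2)} \ For some $L > 0$, $|M_u(y) - M_v(y)| \leq L|u - v|$ whenever $u, v \in I$ and $y \in \R$.

\medskip
In addition, the tails decay like a power or exponentially.

\medskip
\noindent \textbf{(P)} \ For some $\lambda > 2$ and $y_0 \geq 0$, $\Prob(|Y| \geq y \mid X = x) \leq y^{-\lambda}$ if $y \geq y_0$ and $x \in \mathcal{X}$.

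\medskip
\noindent \textbf{(E)} \ For some $\lambda > 0$ and $y_0 \geq 0$, $\Prob(|Y| \geq y \mid X = x) \leq e^{-\lambda y}$ if $y \geq y_0$ and $x \in \mathcal{X}$.

\medskip
\citet{Henzi2021} states the tail bounds for $x \in I$ and applies them to every observation, which is the case $\mathcal{X} = I$. Appendix \ref{app:outside} shows that responses with covariates outside $I$ cannot be left unrestricted.

\begin{thm}[{\citealp[Theorem 3.2]{Henzi2021}}] \label{thm:rate}
	Property (A) is satisfied for
	\[
	c_n = \begin{dcases}
		4p^{-1/2}n^{-1/2 + 1/\lambda}\log(n)^{1/2 + 1/\lambda}, & \text{under (K), (P)}, \\
		8p^{-1/2}\lambda^{-1}n^{-1/2}\log(n)^{3/2}, & \text{under (K), (E)}, \\
		[4p^{-1/2} + L] \, n^{-1/3 + 2/(3\lambda)}\log(n)^{1/3 + 2/(3\lambda)}, & \text{under (C1), (C2), (P)}, \\
		[4p^{-1/2} + L] \, (2/\lambda)^{2/3}n^{-1/3}\log(n), & \text{under (C1), (C2), (E)},
	\end{dcases}
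	\]
	where $I_n = I$ in the first two cases and $I_n = \{x \in I: \, x \pm c_n/[4p^{-1/2} + L] \in I\}$ in the last two.
\end{thm}

It is easier to prove the following stronger statement.

\begin{thm} \label{thm:fast}
	Assume (P) or (E), and assume either (K) or (C1) and (C2). Define
	\[
	r_n = \begin{dcases}
		n^{-1/2}, & \text{under (K)}, \\
		n^{-1/3}\log(n)^{1/3}, & \text{under (C1), (C2), and either (E) or (P) with } \lambda > 3, \\
		n^{-1/2 + 1/(2\lambda)}\log(n)^{1/2}, & \text{under (C1), (C2), and (P) with } \lambda \leq 3.
	\end{dcases}
	\]
	Let $I_n^* = I$ under (K), and $I_n^* = \{x \in I: \, x \pm r_n \in I\}$ otherwise. Then
	\[
	\sup_{y \in \R, \, x \in I_n^*} |\tilde{M}_x(y) - M_x(y)| = \mathcal{O}_{\Prob}(r_n).
	\]
\end{thm}

In the $K$-sample case, the root-$n$ rate agrees with the limit theory of \citet{Zhang2015}. For a continuous covariate and $\lambda > 3$, the rate is the one obtained by \citet{Yang2019} for a single Lipschitz regression function with subgaussian errors. The gain over Theorem \ref{thm:rate} is largest for heavy tails. Up to logarithmic factors, $n^{-1/9}$ is replaced by $n^{-1/3}$ when $\lambda = 3$, and as $\lambda$ decreases to $2$, the exponent of $n$ tends to $-1/4$ instead of $0$.

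\section{Discussion}
The two lemmas behind Theorem \ref{thm:fast} are valid for any fixed covariates and any sample size. Independence of the covariates serves only to place enough observations in each window, and (C2) only to bound the variation of $M_x(y)$ across a window. The variants mentioned by \citet{Henzi2021} therefore need no new probabilistic argument. Under H\"older continuity with index $\alpha$, the term $L\delta$ in \eqref{eq:final} below becomes $L\delta^{\alpha}$. If $M_x$ does not depend on $x \in I$, this term is absent, and windows of length $\delta = 1/\log(n)$ give an error of order $n^{-1/2}\log(n)$ under either tail assumption.

No lower bounds are proved here. In particular, the loss from $c_n$ to $c_n^{\beta/(1 + \beta)}$ in Proposition \ref{prop:cdf} (i) remains, and the argument does not show whether $\hat{F}_x$ actually converges faster.

\begin{thebibliography}{99}

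\bibitem[Barlow et~al.(1972)]{Barlow1972}
Barlow, R.~E., Bartholomew, D.~J., Bremner, J.~M., and Brunk, H.~D. (1972).
\emph{Statistical Inference under Order Restrictions}. Wiley.

\bibitem[Bladt et~al.(2026)]{Bladt2026}
Bladt, M., Henzi, A., van den Heuvel, B., and Ziegel, J. (2026).
Survival isotonic distributional regression. arXiv:2608.02914.

\bibitem[Bobkov and Ledoux(2019)]{Bobkov2019}
Bobkov, S. and Ledoux, M. (2019).
One-dimensional empirical measures, order statistics, and Kantorovich transport distances. \emph{Mem. Amer. Math. Soc.}, 261(1259).

\bibitem[Chatterjee et~al.(2015)]{Chatterjee2015}
Chatterjee, S., Guntuboyina, A., and Sen, B. (2015).
On risk bounds in isotonic and other shape restricted regression problems. \emph{Ann. Statist.}, 43:1774--1800.

\bibitem[del Barrio et~al.(1999)]{Barrio1999}
del Barrio, E., Gin\'e, E., and Matr\'an, C. (1999).
Central limit theorems for the Wasserstein distance between the empirical and the true distributions. \emph{Ann. Probab.}, 27:1009--1071.

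\bibitem[D\"umbgen et~al.(2004)]{Duembgen2004}
D\"umbgen, L., Freitag, S., and Jongbloed, G. (2004).
Consistency of concave regression with an application to current-status data. \emph{Math. Methods Statist.}, 13:69--81.

\bibitem[El~Barmi and Marchev(2009)]{Elbarmi2009}
El~Barmi, H. and Marchev, D. (2009).
New and improved estimators of distribution functions under second-order stochastic dominance. \emph{J. Nonparametr. Stat.}, 21:143--153.

\bibitem[El~Barmi and Mukerjee(2005)]{Elbarmi2005}
El~Barmi, H. and Mukerjee, H. (2005).
Inferences under a stochastic ordering constraint: the $k$-sample case. \emph{J. Amer. Statist. Assoc.}, 100:252--261.

\bibitem[Henzi(2021)]{Henzi2021}
Henzi, A. (2021).
Consistent estimation of distribution functions under increasing concave and convex stochastic ordering. arXiv:2105.03101.

\bibitem[M\"osching and D\"umbgen(2020)]{Moesching2020}
M\"osching, A. and D\"umbgen, L. (2020).
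Monotone least squares and isotonic quantiles. \emph{Electron. J. Stat.}, 14:24--49.

\bibitem[Rojo and El~Barmi(2003)]{Rojo2003}
Rojo, J. and El~Barmi, H. (2003).
Estimation of distribution functions under second order stochastic dominance. \emph{Statist. Sinica}, 13:903--926.

\bibitem[van der Vaart(1998)]{Vaart1998}
van der Vaart, A.~W. (1998).
\emph{Asymptotic Statistics}. Cambridge University Press.

\bibitem[Yang and Barber(2019)]{Yang2019}
Yang, F. and Barber, R.~F. (2019).
Contraction and uniform convergence of isotonic regression. \emph{Electron. J. Stat.}, 13:646--677.

\bibitem[Zhang et~al.(2015)]{Zhang2015}
Zhang, J., Zhang, Z., and Wang, W. (2015).
Testing against second-order stochastic dominance of multiple distributions. \emph{Int. J. Biomath.}, 8(3):1550040.

\end{thebibliography}

\appendix

\section{Greatest convex minorants} \label{app:gcm}
The following argument is that of \citet{Henzi2021}, who follows \citet{Duembgen2004}. It is included for completeness and is not used in the proofs of the theorems.

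\begin{proof}[Proof of Proposition \ref{prop:cdf}]
	Suppose that the supremum in (A) equals $\varepsilon < c_n$, and let $x \in I_n$. Since $M_x - \varepsilon$ is a convex minorant of $\tilde{M}_x$, one has $M_x - \varepsilon \leq \hat{M}_x \leq \tilde{M}_x \leq M_x + \varepsilon$, which is Marshall's inequality. The right derivative of a convex function lies between its backward and forward difference quotients. Hence, for $h > 0$,
	\[
	F_x(y - h) - 2\varepsilon/h \leq \hat{F}_x(y) \leq F_x(y + h) + 2\varepsilon/h,
	\]
	and $h = c_n^{1/(1 + \beta)}$ gives (i). In (ii), $M_x$ is linear between consecutive integers, so the interpolation of $\tilde{M}_x$ is still within $\varepsilon$ of $M_x$. The same then holds for its greatest convex minorant, which is also linear between consecutive integers. The slopes thus differ by at most $2\varepsilon$.
\end{proof}

\section{Proofs of theoretical results} \label{app:proofs}
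A \emph{block} is a nonempty set consisting of all indices $i$ for which $X_i$ lies in some interval. If the covariates take $d$ distinct values, there are $d(d + 1)/2$ blocks. For a real number $k \in (0, n]$, define
\[
\xi_i(t) = \one\{Y_i \leq t\} - F_{X_i}(t), \qquad
W(t) = \max_{|B| \geq k} \Big| \frac{1}{|B|} \sum_{i \in B} \xi_i(t) \Big|, \qquad
\Delta = \int_{\R} W(t) \, dt,
\]
where the maximum is over the blocks $B$ with at least $k$ elements. For every such block and every $y \in \R$,
\begin{equation} \label{eq:noise}
	\Big| \frac{1}{|B|} \sum_{i \in B} \big[(y - Y_i)_+ - M_{X_i}(y)\big] \Big| = \Big| \int_{-\infty}^y \frac{1}{|B|} \sum_{i \in B} \xi_i(t) \, dt \Big| \leq \Delta.
\end{equation}

The first lemma is deterministic. It derives the window comparison from the classical first order condition for \eqref{eq:ls} \citep[see][Chapter 1]{Barlow1972}.

\begin{lem} \label{lem:window}
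	Let $\delta \geq 0$ and $x \pm \delta \in \mathcal{X}$. If each of the intervals $[x - \delta, x]$ and $[x, x + \delta]$ contains $X_i$ for at least $k$ indices $i$, then
	\[
	M_{x + \delta}(y) - \Delta \leq \tilde{M}_x(y) \leq M_{x - \delta}(y) + \Delta, \quad y \in \R.
	\]
\end{lem}

\begin{proof}
	Write $\eta_i = \tilde{M}_{X_i}(y)$ and $B = \{i: \, X_i \geq x - \delta, \ \eta_i \geq \tilde{M}_x(y)\}$. Since $u \mapsto \tilde{M}_u(y)$ is decreasing, $B$ is a block and contains all $i$ with $X_i \in [x - \delta, x]$, so $|B| \geq k$. If $i \in B$, $j \notin B$ and $X_i \leq X_j$, then $\eta_i \geq \tilde{M}_x(y) > \eta_j$. Lowering all $\eta_i$, $i \in B$, by the same small amount therefore preserves the constraints in \eqref{eq:ls}. This cannot reduce the sum of squares, so $\sum_{i \in B} [\eta_i - (y - Y_i)_+] \leq 0$. Consequently,
	\begin{equation} \label{eq:block}
		\tilde{M}_x(y) \leq \frac{1}{|B|} \sum_{i \in B} \eta_i \leq \frac{1}{|B|} \sum_{i \in B} (y - Y_i)_+.
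	\end{equation}
	The upper bound follows from \eqref{eq:noise}, because $M_{X_i}(y) \leq M_{x - \delta}(y)$ for $i \in B$. The lower bound is obtained in the same way, by raising the $\eta_i$ on the block $\{i: \, X_i \leq x + \delta, \ \eta_i \leq \tilde{M}_x(y)\}$.
\end{proof}

\begin{lem} \label{lem:mean}
	Assume (P), and let $\ell = 2\log(d + 1)$. There is a constant $\kappa$, depending only on $\lambda$ and $y_0$, such that
	\[
	\E[\Delta \mid X_1, \dots, X_n] \leq \kappa \big[ (\ell/k)^{1/2} + n^{1/\lambda} \ell/k \big].
	\]
\end{lem}

\begin{proof}
	All expectations are conditional on the covariates. By (P), with $a = [2\max(1, y_0)]^{\lambda}$,
	\[
	F_x(t)[1 - F_x(t)] \leq \Prob(|Y| \geq |t| \mid X = x) \leq a(1 + |t|)^{-\lambda} =: v(t), \quad t \in \R, \ x \in \mathcal{X}.
	\]
	Fix $t$ and omit it from the notation. The $\xi_i$ are independent and centered, with $|\xi_i| \leq 1$, $\E \xi_i^2 \leq v$ and $\E|\xi_i| = 2\E \xi_i^2 \leq 2v$. Since $e^z \leq 1 + z + z^2$ for $|z| \leq 1$, one has for $0 < \theta \leq k \leq |B|$
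	\[
	\E \exp\Big( \pm \frac{\theta}{|B|} \sum_{i \in B} \xi_i \Big) \leq \Big(1 + \frac{\theta^2 v}{|B|^2}\Big)^{|B|} \leq \exp(\theta^2 v/k).
	\]
	There are at most $d(d + 1) \leq e^{\ell}$ choices of a block and a sign. Summing over them and applying Jensen's inequality gives $\exp(\theta \, \E W) \leq \E \exp(\theta W) \leq \exp(\ell + \theta^2 v/k)$, that is, $\E W \leq \ell/\theta + \theta v/k$. With $\theta = \min\{k, (k\ell/v)^{1/2}\}$, this yields the first of the bounds
	\[
	\E W \leq 2(v\ell/k)^{1/2} + \ell/k, \qquad \E W \leq 2nv/k.
	\]
	The second holds because $W \leq \sum_{i = 1}^n |\xi_i|/k$. Now integrate the first bound over $|t| \leq n^{1/\lambda}$ and the second over the remaining $t$:
	\[
	\E \Delta \leq 2(\ell/k)^{1/2} \int_{\R} v(t)^{1/2} \, dt + \frac{2n^{1/\lambda}\ell}{k} + \frac{2n}{k} \int_{|t| > n^{1/\lambda}} v(t) \, dt.
	\]
	Because $\lambda > 2$, the first integral is finite and the second is at most $2an^{1/\lambda - 1}$. The claim follows, since $\ell \geq 1$.
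\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fast}]
	Condition (E) implies (P) with exponent $4$ and a larger $y_0$, so assume (P). Under (K), set $\delta = 0$, $L = 0$ and $q = p$, and call the sets $\{1\}, \dots, \{K\}$ cells. Under (C1) and (C2), set $\delta = r_n$ and $q = p\delta/2$, and let the cells be those intervals $[j\delta/2, (j + 1)\delta/2)$, $j \in \mathbb{Z}$, which lie in $I$. In both cases $nq^2 \rightarrow \infty$, and for $x \in I_n^*$ each of $[x - \delta, x]$ and $[x, x + \delta]$ contains a cell. Take $k = nq/2$, which is at most $n$ for large $n$.

	The cells are disjoint, and each $X_i$ falls into each of them with probability at least $q$. So there are at most $1/q$ cells, and the number of observations in a given cell has mean $\mu \geq nq$ and variance at most $\mu$. By Chebyshev's inequality, this number is below $k$ with probability at most $4/\mu \leq 4/(nq)$. Hence, with probability at least $1 - 4/(nq^2) \rightarrow 1$, Lemma \ref{lem:window} applies to all $x \in I_n^*$ and gives
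	\begin{equation} \label{eq:final}
		\sup_{y \in \R, \, x \in I_n^*} |\tilde{M}_x(y) - M_x(y)| \leq L\delta + \Delta.
	\end{equation}
	By Markov's inequality, it remains to check that $\E\Delta = \mathcal{O}(r_n)$. Under (K), $d \leq K$ and $k = np/2$, so Lemma \ref{lem:mean} gives $\E\Delta = \mathcal{O}(n^{-1/2} + n^{1/\lambda - 1}) = \mathcal{O}(n^{-1/2})$. Otherwise $d \leq n$ and $k = npr_n/4$, so
	\[
	\E\Delta = \mathcal{O}\bigg( \Big(\frac{\log(n)}{nr_n}\Big)^{1/2} + \frac{n^{1/\lambda}\log(n)}{nr_n} \bigg) = \mathcal{O}(r_n),
	\]
	because $nr_n^3 \geq \log(n)$ and $nr_n^2 \geq n^{1/\lambda}\log(n)$ for large $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rate}]
	Under (P), the power of $n$ in $r_n$ is smaller than that in $c_n$. Under (E), these powers agree and the power of $\log(n)$ is smaller. Thus $r_n/c_n \rightarrow 0$ in all four cases. In particular, $I_n \subseteq I_n^*$ for large $n$, and (A) follows from Theorem \ref{thm:fast}.
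\end{proof}

\section{Covariates outside the interval} \label{app:outside}
The following example explains why the tail assumptions refer to all of $\mathcal{X}$. Let $X$ be uniform on $\mathcal{X} = [-1, 1]$, and let $I = [0, 1]$. Let $Y = 0$ if $X \geq 0$, and let $Y$ be symmetric stable with index $5/4$ if $X < 0$. The order constraint holds by Jensen's inequality, (C1) and (C2) are satisfied, and the bound in (E) holds for $x \in I$.

Suppose that $S = Y_1 + \dots + Y_n$ is positive. Inequality \eqref{eq:block} with $x = 1/2$, $\delta = 3/2$ and $y = \max_i |Y_i|$ involves a block containing all nonzero responses, so
\[
\tilde{M}_{1/2}(y) \leq y - S/n = M_{1/2}(y) - S/n.
\]
Since $n^{-4/5}S$ converges in distribution to a nondegenerate symmetric stable law, $\Prob(S/n \geq c_n) \rightarrow 1/2$ for $c_n$ of order $n^{-1/3}\log(n)$. Hence (A) fails in this example.

\end{document}
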